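\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\keywords{Sudakov--Fernique inequality, Gaussian processes, mean width, rigidity of Lipschitz maps}
\subjclass[2020]{Primary 60G15; Secondary 60E15, 52A40, 52C25}

\title{The equality case in the Sudakov--Fernique inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that equality holds in the Sudakov--Fernique inequality for two bounded Gaussian processes only if their increments have the same law. In particular, a $1$-Lipschitz map between subsets of Hilbert space that preserves a finite Gaussian width is an isometry. We also obtain a stability estimate that is independent of the dimension and of the size of the index set.
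\end{abstract}

\maketitle

\section{Introduction}

Comparison theorems are among the basic tools for estimating the supremum of a Gaussian process $X=(X_t)_{t\in T}$. Write $d_X(s,t)=\Var(X_s-X_t)^{1/2}$, and let $\E\sup X$ be the supremum of $\E\max_{t\in S}X_t$ over all finite $S\subset T$. The comparison theorem of Sudakov and Fernique reads as follows.

\begin{theorem}\label{thm:SF}
Let $X$ and $Y$ be Gaussian processes on a set $T$ with $\E X_t=\E Y_t$ for all $t\in T$. If $d_Y\leq d_X$, then $\E\sup Y\leq\E\sup X$.
\end{theorem}

The original sources are \cite{Sudakov,Fernique}, and the version with arbitrary means can be found in \cite{Vitale,Chatterjee} and \cite[Theorem 2.2.3]{Adler-Taylor}. The inequality is the starting point for lower bounds on Gaussian suprema \cite{Ledoux-Talagrand}. It also has a geometric meaning: a $1$-Lipschitz map between subsets of Euclidean space does not increase the mean width of the convex hull. In this form it appears in \cite{Alexander,Capoyleas-Pach} and is the limiting case, for large radii, of the Kneser--Poulsen conjecture on volumes of unions of balls.

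This paper is concerned with the equality case. The usual proof of Theorem \ref{thm:SF} interpolates between $X$ and $Y$ and writes the derivative of the expected maximum as a weighted sum of the numbers $d_X(s,t)^2-d_Y(s,t)^2$. This does not identify the cases of equality, because a pair $s,t$ receives weight only if it can be tied for the maximum. For a finite index set these pairs are the edges of a polytope. For an infinite index set all of the weight can sit on infinitesimally close pairs, and a map may well preserve infinitesimal distances without being an isometry. We show that equality nevertheless forces all distances to agree. Put
$$w(X)=\E\sup_{s,t\in T}(X_s-X_t).$$

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be as in Theorem \ref{thm:SF} and suppose that $w(X)<\infty$. Then $\E\sup X=\E\sup Y$ if and only if $d_X=d_Y$. More precisely, there is an absolute constant $C>0$ with the following property. If $\epsilon\in(0,1]$ and $d_X(s,t)-d_Y(s,t)\geq\epsilon\, w(X)$ for some $s,t\in T$, then
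\begin{equation}\label{eq:main}
\E\sup X-\E\sup Y\geq w(X)\exp\big(-\exp(C\epsilon^{-C})\big).
\end{equation}
\end{theorem}

The condition $w(X)<\infty$ holds for every Gaussian process with almost surely bounded sample paths, and $w(X)=2\,\E\sup X$ if $X$ is centered. We do not assume that the sample paths are continuous.

No estimate of the form \eqref{eq:main} can be polynomial in $\epsilon$. Indeed, let $X=(g_1,g_2,\dots,g_N)$ and $Y=(g_2,g_2,g_3,\dots,g_N)$, where the $g_i$ are independent standard Gaussian variables. We may take $\epsilon=\sqrt2/w(X)$, and $w(X)\leq2\sqrt{2\log N}$. By symmetry, the left-hand side of \eqref{eq:main} is $1/N$ times the expected gap between the two largest $g_i$. It is therefore at most $w(X)/N\leq w(X)\exp(-1/(4\epsilon^2))$. We have not been able to decide whether the second exponential in \eqref{eq:main} is needed.

Theorem \ref{thm:main} has the following geometric consequence, in which $B(t,r)$ denotes a closed Euclidean ball.

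\begin{corollary}\label{cor:geom}
Let $A\subset\R^n$ be compact and non-empty, and let $f\colon A\to\R^n$ be $1$-Lipschitz.
\begin{enumerate}
\item If the convex hulls of $A$ and $f(A)$ have the same mean width, then $f$ preserves distances.
\item If $\diam A\leq1$ and $f$ shortens some distance by at least $\epsilon>0$, then
$$\Vol\bigcup_{t\in A}B(f(t),r)<\Vol\bigcup_{t\in A}B(t,r),\qquad
\Vol\bigcap_{t\in A}B(f(t),r)>\Vol\bigcap_{t\in A}B(t,r)$$
for all $r\geq r_0$, where $r_0$ depends only on $n$ and $\epsilon$.
\end{enumerate}
\end{corollary}

The closest earlier work is that of Gorbovickis \cite{Gorbovickis}. Using the rigidity theory of tensegrity frameworks, he proved (1) for finite sets $A$. This is the equality statement of Theorem \ref{thm:main} for centered processes on finite index sets. He deduced the inequalities in (2) for finite $A$, with a threshold $r_0$ that depends on the two configurations. A strict inequality is lost in the limit, so these results give no information about infinite sets. To our knowledge, the equality case was open even for compact subsets of $\R^n$, and a lower bound that is uniform in the index set is new also for finite sets. In the opposite direction, Chatterjee \cite{Chatterjee} bounded the difference of the expected maxima from above in terms of $\max|d_X^2-d_Y^2|$ and the cardinality of $T$.

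\medskip

Let us describe the proof of Theorem \ref{thm:main}. We represent the two processes by vectors $x_t$ and $y_t$ and consider the convex hull $K$ of the points $z_t=(x_t,y_t)$. The hypothesis says that the indefinite quadratic form $q(x,y)=|x|^2-|y|^2$ is non-negative on the differences $z_s-z_t$. Suppose that the expected suprema almost agree. We first show that this remains true when a linear function of $z_t$ is added to both processes. Such a tilt allows us to move the barycenter of the maximizing point close to any point of $K$. The main difficulty is that $\rho(s,t)=q(z_s-z_t)^{1/2}$ need not satisfy the triangle inequality. If it does so on the likely positions of the maximizer, then there is room to insert an independent Gaussian variable between $Y$ and $X$, and this shows that $\rho$ is small there on average. We find tilts for which the triangle inequality almost holds by minimizing a suitable translate of $q$ over $K$. The information obtained at the minimum points implies that $q$ is almost non-negative on all of $K-K$. Hence the triangle inequality almost holds everywhere, and a second application of the same argument finishes the proof.

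\section{Preliminaries}

We write $|\cdot|$ and $\ip{\cdot}{\cdot}$ for the Euclidean norm and inner product. The letters $C$ and $c$ denote positive absolute constants whose values may change from line to line.

\subsection{Gaussian estimates and maxima}
Let $g$ be a standard Gaussian vector in $\R^n$. Every Lipschitz function $f\colon\R^n\to\R$ satisfies the Poincar\'e inequalities
\begin{equation}\label{eq:poincare}
\Var f(g)\leq\E|\nabla f(g)|^2\qquad\text{and}\qquad\E|f(g)-\E f(g)|\leq2\,\E|\nabla f(g)|;
\end{equation}
see \cite{Pisier} for the second one. The expected maximum of $N$ standard Gaussian variables is at most $\sqrt{2\log N}$. Conversely, we have Sudakov's minoration \cite[Theorem 3.18]{Ledoux-Talagrand}.

\begin{theorem}\label{thm:sudakov}
Let $A\subset\R^n$ be finite with $\E\max_{v\in A}\ip{g}{v}\leq1$. Then, for every $r>0$, the set $A$ is covered by at most $\exp(Cr^{-2})$ closed balls of radius $r$ with centers in $A$.
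\end{theorem}

Following \cite{Chatterjee}, we smooth the maximum of finitely many numbers $u_t$, $t\in S$, by
$$M_\beta(u)=\frac1\beta\log\sum_{t\in S}e^{\beta u_t},\qquad\beta>0.$$
As $\beta\to\infty$, this converges to $\max_tu_t$ uniformly in $u$. The partial derivatives $p_t=\partial_tM_\beta$ form a probability vector, and $\partial_s\partial_tM_\beta=\beta(\delta_{st}p_t-p_sp_t)$.

A \textit{Gumbel variable} is a random variable $\Gamma$ with $\Prob(\Gamma\leq u)=\exp(-e^{-u})$. Its density is at most $1/e$. Let $\Gamma_1,\dots,\Gamma_N$ be independent Gumbel variables and $u_1,\dots,u_N\in\R$. A direct computation shows that $\max_i(\Gamma_i+u_i)$ has the law of $\Gamma+\log\sum_ie^{u_i}$, and that the maximum is attained at the index $j$ with probability $e^{u_j}/\sum_ie^{u_i}$.

\subsection{Adding an independent variable}
In this subsection $S$ is a finite set and $\xi$ is a standard Gaussian variable that is independent of the processes under consideration. We estimate from both sides the effect of adding $\xi\phi_t$ to a process, where $\phi\colon S\to[0,1]$. The upper bound is a version of Theorem \ref{thm:SF} that tolerates an additive error.

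\begin{lemma}\label{lem:upper}
Let $U$ and $V$ be Gaussian processes on $S$ with the same mean and $d_V\leq d_U$. Let $\kappa\in(0,1]$ and suppose that $\phi\colon S\to[0,1]$ satisfies
$$|\phi_s-\phi_t|\leq\tfrac12\big(d_U(s,t)^2-d_V(s,t)^2\big)^{1/2}+\kappa$$
for all $s,t\in S$. Then $\E\max(V+\xi\phi)\leq\E\max U+C\kappa\sqrt{\log(2/\kappa)}$.
\end{lemma}

\begin{proof}
Put $k(t)=\lfloor\phi_t/\kappa\rfloor$. Let $\xi_0,\xi_1,\dots$ be further independent standard Gaussian variables and define
$$U'_t=U_t+2\kappa\,\xi_{k(t)},\qquad V'_t=V_t+\kappa k(t)\,\xi.$$
If $k(s)=k(t)$, then clearly $d_{V'}(s,t)\leq d_{U'}(s,t)$. Otherwise $d_{U'}(s,t)^2=d_U(s,t)^2+8\kappa^2$, while
$$\kappa^2|k(s)-k(t)|^2\leq\big(|\phi_s-\phi_t|+\kappa\big)^2\leq\tfrac12\big(d_U(s,t)^2-d_V(s,t)^2\big)+8\kappa^2.$$
Hence $d_{V'}\leq d_{U'}$. Since $k$ takes at most $2/\kappa$ values, Theorem \ref{thm:SF} gives
$$\E\max(V+\xi\phi)-\kappa\leq\E\max V'\leq\E\max U'\leq\E\max U+2\kappa\sqrt{2\log(2/\kappa)}.$$
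\end{proof}

For the lower bound it suffices that $\phi$ fluctuates at the maximizer.

\begin{lemma}\label{lem:lower}
Let $V_t=\mu_t+\ip{g}{v_t}$, $t\in S$, where $\mu_t\in\R$ and the $v_t$ are distinct vectors with $\E\max_t\ip{g}{v_t}\leq1$. Let $\tau$ be the almost surely unique maximizer of $V$. If $\phi\colon S\to[0,1]$ and $\sigma=\E|\phi_\tau-\E\phi_\tau|$, then
$$\E\max(V+\xi\phi)\geq\E\max V+\frac{\sigma^2}{128}.$$
\end{lemma}

\begin{proof}
Fix $\beta>0$ and set $u(r)=\E M_\beta(V+r\phi)$ for $r\in\R$. With the weights $p_t$ evaluated at $V+r\phi$, we regard $f_r=\sum_tp_t\phi_t$ and $\bar v=\sum_tp_tv_t$ as functions of $g$. Then
$$u'(r)=\E f_r,\qquad\partial_rf_r=\beta\sum_tp_t(\phi_t-f_r)^2\geq0,\qquad
\nabla f_r=\beta\sum_tp_t(\phi_t-f_r)(v_t-\bar v).$$
Gaussian integration by parts yields
$$\E\,\beta\sum_tp_t|v_t-\bar v|^2=\E\operatorname{div}\bar v=\E\ip{g}{\bar v}\leq1.$$
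Thus $\E|\nabla f_r|\leq u''(r)^{1/2}$ by the Cauchy--Schwarz inequality. By \eqref{eq:poincare}, the number $\sigma_r=\E|f_r-\E f_r|$ therefore satisfies $u''(r)\geq\sigma_r^2/4$. Since $f_r$ is monotone in $r$, we have $\E|f_r-f_0|=|u'(r)-u'(0)|$ and consequently
$$\sigma_r\geq\sigma_0-2|u'(r)-u'(0)|.$$

We claim that $|u'(r)-u'(0)|\geq\sigma_0^2|r|/16$ for $|r|\leq1$. As $\sigma_0\leq1$, this is clear if $|u'(r)-u'(0)|\geq\sigma_0/4$. Otherwise the monotonicity of $u'$ gives $\sigma_{r'}\geq\sigma_0/2$, and hence $u''(r')\geq\sigma_0^2/16$, for all $r'$ between $0$ and $r$. This proves the claim. It follows that the non-negative convex function $u(r)-u(0)-ru'(0)$ is at least $\sigma_0^2/32$ for $|r|\geq1$. Because $\Prob(|\xi|\geq1)\geq1/4$, we obtain $\E u(\xi)\geq u(0)+\sigma_0^2/128$. Finally, let $\beta\to\infty$. Then $f_0\to\phi_\tau$ almost surely, so $\sigma_0\to\sigma$.
\end{proof}

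\subsection{Indefinite quadratic forms}
Let $q$ be a quadratic form on a Euclidean space, and denote its bilinear form by $q(\cdot,\cdot)$. If $\pi$ is a probability vector and $b=\sum_t\pi(t)z_t$, then for every point $z$
\begin{equation}\label{eq:variance}
\sum_t\pi(t)\,q(z_t-z)=q(b-z)+\frac12\sum_{s,t}\pi(s)\pi(t)\,q(z_s-z_t).
\end{equation}
A form that is almost non-negative on a plane almost satisfies the Cauchy--Schwarz and triangle inequalities there.

\begin{lemma}\label{lem:triangle}
Let $\omega\geq0$ and $q(e_1),q(e_2),q(e_1+e_2)\geq0$. Suppose that $q(\alpha_1e_1+\alpha_2e_2)\geq-\omega$ whenever $\alpha_1^2+\alpha_2^2=1$. Then
$$q(e_1,e_2)^2\leq(q(e_1)+\omega)(q(e_2)+\omega)$$
and
$$\sqrt{q(e_1+e_2)}\leq\sqrt{q(e_1)}+\sqrt{q(e_2)}+2\sqrt\omega.$$
\end{lemma}

\begin{proof}
The form $q(\alpha_1e_1+\alpha_2e_2)+\omega(\alpha_1^2+\alpha_2^2)$ on $\R^2$ is positive semidefinite. Apply the Cauchy--Schwarz and triangle inequalities for this form to the standard basis vectors.
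\end{proof}

The next lemma selects the translate of $q$ that we will minimize.

\begin{lemma}\label{lem:center}
Let $K$ be a non-empty compact convex set. There exist $z_*\in K$ and $\nu\geq0$ such that
\begin{enumerate}
\item $q(z-z_*)\geq-\nu$ for all $z\in K$;
\item $z_*$ is a convex combination of finitely many $z\in K$ with $q(z-z_*)=-\nu$;
\item $q(z-z')\geq-4\nu$ for all $z,z'\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a Borel probability measure $\Lambda$ on $K$ with barycenter $b_\Lambda$, put
$$\mathcal E(\Lambda)=\int q\,d\Lambda-q(b_\Lambda)=\int q(z-b_\Lambda)\,d\Lambda(z).$$
This functional is weakly continuous and thus has a minimizer $\Lambda$. Set $z_*=b_\Lambda$ and $\nu=-\mathcal E(\Lambda)$. We have $\nu\geq0$, since $\mathcal E$ vanishes on Dirac measures. For $z\in K$, the derivative of $\mathcal E((1-r)\Lambda+r\delta_z)$ at $r=0$ equals $q(z-z_*)+\nu$, which gives (1). As the integral of $q(z-z_*)$ is $-\nu$, equality holds in (1) on the support of $\Lambda$. The barycenter lies in the convex hull of this compact set, so (2) follows. Finally, (3) holds because $\mathcal E(\frac12\delta_z+\frac12\delta_{z'})=q(z-z')/4$.
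\end{proof}

\section{Proof of the main theorem}

Until the end of the proof of Lemma \ref{lem:final}, we let $X$ and $Y$ be as in Theorem \ref{thm:SF} and assume that $T$ is finite and $w(X)\leq1$. We put
$$\delta=\E\max X-\E\max Y,\qquad\rho=(d_X^2-d_Y^2)^{1/2}.$$
Our goal is to bound $\max\rho$ in terms of $\delta$.

We make two reductions, neither of which changes $\delta$ or $\max\rho$ or increases $w(X)$. If $d_X(s,t)=0$ for some $s\neq t$, then also $d_Y(s,t)=0$, and we discard one of the two indices, keeping one with the larger mean. Moreover, we fix $t_0\in T$ and subtract $X_{t_0}$ from $X$ and $Y_{t_0}$ from $Y$. Only the individual laws of $X$ and $Y$ matter, so we may now write
$$X_t=m_t+\ip{g}{x_t},\qquad Y_t=m_t+\ip{g'}{y_t},$$
where $g,g'$ are independent standard Gaussian vectors in some $\R^n$ and the $x_t$ are distinct. Let $K\subset\R^{2n}$ be the convex hull of the points $z_t=(x_t,y_t)$, and let $q(x,y)=|x|^2-|y|^2$. Then
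$$\rho(s,t)^2=q(z_s-z_t)\qquad\text{and}\qquad|q(e)-q(e')|\leq|e-e'|\,|e+e'|.$$
From $X_{t_0}=0$ we get $|m_t|\leq1$ and $\E\max X\leq1$. As a function of the vector $m$, the quantity $w(X)$ is even and convex, so it is smallest for $m=0$. Therefore $\E\max_t\ip{g}{x_t}\leq1/2$ and $\E|\ip{g}{x_s-x_t}|\leq1$. In particular,
$$\rho(s,t)^2\leq|x_s-x_t|^2\leq2,\qquad|z_s-z_t|\leq\sqrt2\,|x_s-x_t|,\qquad\diam K\leq2.$$

For $\theta\in[0,1]$ and $a\in\R^{2n}$ define
$$G_\theta=\big(\sqrt\theta\,g,\sqrt{1-\theta}\,g'\big),\qquad h(a)=\max_{t\in T}\big(m_t+\ip{a}{z_t}\big),\qquad F_\theta(a)=\E\,h(a+G_\theta).$$
By Theorem \ref{thm:SF}, the function $F_\theta(a)$ is non-decreasing in $\theta$, and $F_1(0)-F_0(0)=\delta$. Together with Jensen's inequality this gives
\begin{equation}\label{eq:F-bounds}
\max_{z\in K}\ip{a}{z}-1\leq h(a)\leq F_\theta(a)\leq h(a)+1,\qquad F_\theta(0)\leq1.
\end{equation}
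We work with the non-degenerate vectors $G_{1/3}$ and $G_{2/3}$ and abbreviate
$$F=F_{1/3},\qquad D=F_{2/3}-F_{1/3}.$$
Let $\pi_a$ be the law of the almost surely unique maximizer of $m_t+\ip{a+G_{1/3}}{z_t}$. The function $F$ is smooth, being a Gaussian convolution, and its gradient is the barycenter
$$\nabla F(a)=b_a:=\sum_t\pi_a(t)z_t.$$
Finally, put
$$\Psi(a)=\sum_{s,t}\pi_a(s)\pi_a(t)\,\rho(s,t)^2.$$

\medskip

We begin with two facts about the tilt $a$. The first says that tilting preserves near equality.

\begin{lemma}\label{lem:tilt}
For every $a\in\R^{2n}$ we have $D(a)\leq e^{3|a|^2/2}\sqrt\delta$.
\end{lemma}

\begin{proof}
Define $h_\beta$ and $D_\beta$ like $h$ and $D$, with $M_\beta$ in place of the maximum. The function
$$Q=\tfrac12(\Delta_x-\Delta_y)h_\beta=\frac\beta4\sum_{s,t}p_sp_t\,\rho(s,t)^2$$
is non-negative. Denote the covariance matrix and the density of $G_\theta$ by $\Sigma_\theta$ and $\gamma_\theta$. Since $\partial_\theta\gamma_\theta=\frac12(\Delta_x-\Delta_y)\gamma_\theta$, integration by parts gives
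$$D_\beta(a)=\int_{1/3}^{2/3}\int_{\R^{2n}}Q(v)\,\gamma_\theta(v-a)\,dv\,d\theta.$$
For $\theta\in[1/3,2/3]$ we have
$$\gamma_\theta(v-a)^2=e^{\ip{\Sigma_\theta^{-1}a}{a}}\gamma_\theta(v)\gamma_\theta(v-2a)\leq e^{3|a|^2}\gamma_\theta(v)\gamma_\theta(v-2a).$$
Hence $D_\beta(a)^2\leq e^{3|a|^2}D_\beta(0)D_\beta(2a)$ by the Cauchy--Schwarz inequality. Now let $\beta\to\infty$, and use $D(0)\leq\delta$ and the bound $D(2a)\leq1$ from \eqref{eq:F-bounds}.
\end{proof}

The second says that tilts of controlled size bring the barycenter close to any point of $K$.

\begin{lemma}\label{lem:barycenter}
For all $z\in K$ and $\lambda>0$ there exists $a$ with $|a|\leq2/\lambda$ and $|b_a-z|\leq2\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:F-bounds}, the function $F(a)-\ip{a}{z}+\lambda^2|a|^2/2$ is at least $\lambda^2|a|^2/2-1$, and it is at most $1$ at the origin. It thus attains its minimum at a point $a$ with $|a|\leq2/\lambda$. At this point $b_a-z=-\lambda^2a$.
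\end{proof}

The following lemma is the central step. It shows that near equality forces $\Psi(a)$ to be small, provided that $\rho$ is close to a metric on most of $T$. We need a function that is almost Lipschitz with respect to $\rho$ and fluctuates under $\pi_a$. We build it from randomly shifted distance functions, a device used for decomposing graphs in \cite{Miller-Peng-Xu}.

\begin{lemma}\label{lem:key}
Let $a\in\R^{2n}$ and $\kappa>0$ satisfy $D(a)\leq\kappa$. Suppose that there is a set $S\subset T$ with $\pi_a(S)\geq1-\kappa^2$ such that
\begin{equation}\label{eq:almost-metric}
\rho(s,u)\leq\rho(s,t)+\rho(t,u)+\kappa
\end{equation}
for all $s,t,u\in S$. Then $\Psi(a)\leq C\kappa^{1/6}$.
\end{lemma}

\begin{proof}
Write $\Psi=\Psi(a)$ and $r=\sqrt\Psi/10$. If $\kappa>r$, then $\Psi\leq\min\{100\kappa^2,2\}$ and there is nothing to prove. We may thus assume that $\kappa\leq r<1/2$. Consider the processes
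$$U_t=m_t+\ip{a+G_{2/3}}{z_t},\qquad V_t=m_t+\ip{a+G_{1/3}}{z_t}.$$
They have the same mean, and $d_U^2-d_V^2=\rho^2/3$. By Theorem \ref{thm:SF}, the centered part of $V$ has expected maximum at most $1/2$.

We first check that little is lost by restricting $V$ to $S$. The random variable $H=\max_TV-\max_SV\geq0$ is non-zero with probability at most $\kappa^2$. It is a $2$-Lipschitz function of $(g,g')$, because $\diam K\leq2$. By the Cauchy--Schwarz inequality and \eqref{eq:poincare}, we get $(\E H)^2\leq\kappa^2\,\E H^2\leq\kappa^2(4+(\E H)^2)$. Hence
\begin{equation}\label{eq:restriction}
\E\max_TV\leq\E\max_SV+3\kappa.
\end{equation}

Let $\pi$ be the law of the maximizer of $V$ over $S$, and note that $\pi\geq\pi_a$ on $S$. Let $P$ be the set of pairs $(s,t)\in S\times S$ with $\rho(s,t)>5r$. Since $(5r)^2=\Psi/4$ and $\rho^2\leq2$, the pairs in $T\times T$ with $\rho>5r$ have $\pi_a\otimes\pi_a$-measure at least $3\Psi/8$. Therefore
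\begin{equation}\label{eq:far-pairs}
(\pi\otimes\pi)(P)\geq\tfrac38\Psi-2\kappa^2\geq\tfrac14\Psi.
\end{equation}

Recall that $\rho(s,t)\leq|x_s-x_t|$. By Theorem \ref{thm:sudakov} there are $u_1,\dots,u_k\in S$ with $k\leq\exp(Cr^{-2})$ such that every $s\in S$ satisfies $\rho(s,u_i)\leq r$ for some $i$. Put $L=r^{-1}\log(8k)$, so that $L\leq Cr^{-3}$. Let $\Gamma_1,\dots,\Gamma_k$ be independent Gumbel variables and define
$$\chi_s=\frac1L\max_{1\leq i\leq k}\big(\Gamma_i-L\rho(s,u_i)\big),\qquad s\in S.$$
By \eqref{eq:almost-metric}, every realization satisfies $|\chi_s-\chi_t|\leq\rho(s,t)+\kappa$.

Let $\chi'_s$ be defined in the same way, but with the maximum restricted to $I_s=\{i\colon\rho(s,u_i)\leq2r\}$. The formula for the law of the maximizing index gives
$$\Prob(\chi_s\neq\chi'_s)\leq ke^{-2Lr}/e^{-Lr}=1/8.$$
If $(s,t)\in P$, then $I_s$ and $I_t$ are disjoint by \eqref{eq:almost-metric}, because $\kappa\leq r$. In this case $L\chi'_s$ and $L\chi'_t$ are independent translates of Gumbel variables, so they differ by less than $1/2$ with probability at most $1/e$. It follows that
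$$\E|\chi_s-\chi_t|\geq\frac1{2L}\Big(1-\frac14-\frac1e\Big)\geq\frac1{6L}.$$
In view of \eqref{eq:far-pairs}, we can fix a realization of $\chi$ with
$$\sum_{s,t\in S}\pi(s)\pi(t)|\chi_s-\chi_t|\geq\frac{\Psi}{24L}.$$

The function $\phi=(\chi-\min_S\chi)/4$ takes values in $[0,1]$ and satisfies $|\phi_s-\phi_t|\leq\rho(s,t)/4+\kappa$. As $4\geq2\sqrt3$, Lemma \ref{lem:upper} applies to $\phi$ and the restrictions of $U$ and $V$ to $S$. Moreover, the number $\sigma$ of Lemma \ref{lem:lower} satisfies
$$\sigma\geq\frac12\sum_{s,t\in S}\pi(s)\pi(t)|\phi_s-\phi_t|\geq\frac{\Psi}{192L}\geq c\,\Psi^{5/2}.$$
Combining the two lemmas with \eqref{eq:restriction}, we arrive at
\begin{align*}
c\,\Psi^5&\leq\E\max_S(V+\xi\phi)-\E\max_SV\\
&\leq\E\max_TU-\E\max_TV+3\kappa+C\kappa\sqrt{\log(2/\kappa)}.
\end{align*}
Since $\E\max_TU-\E\max_TV=D(a)\leq\kappa$, the right-hand side is at most $C\kappa^{5/6}$.
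\end{proof}

We now choose the parameters. Let $\eta\in(0,1]$. By Theorem \ref{thm:sudakov} we can partition $T$ into at most $N=\exp(C\eta^{-2})$ sets, called cells, such that $|z_s-z_t|\leq\eta$ whenever $s$ and $t$ belong to the same cell. Put $\lambda=\eta^3/(72N^2)$. In the next three lemmas we assume that
\begin{equation}\label{eq:small-deficit}
\delta\leq\eta^2e^{-12/\lambda^2}.
\end{equation}
By Lemma \ref{lem:tilt}, this guarantees that $D(a)\leq\eta$ whenever $|a|\leq2/\lambda$. Let $z_*$ and $\nu$ be given by Lemma \ref{lem:center}. The hypothesis of Lemma \ref{lem:key} can be verified when the barycenter is near a minimum point of $q(\cdot-z_*)$.

\begin{lemma}\label{lem:contact}
Let $z\in K$ satisfy $q(z-z_*)=-\nu$. If $|a|\leq2/\lambda$ and $|b_a-z|\leq2\lambda$, then
$$q(b_a-z_*)\leq-\nu+8\lambda\qquad\text{and}\qquad\Psi(a)\leq C\eta^{1/12}.$$
\end{lemma}

\begin{proof}
The first inequality holds because $\diam K\leq2$. Together with Lemma \ref{lem:center}(1), it shows that every vector $e$ with $b_a\pm e\in K$ satisfies
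\begin{equation}\label{eq:chords}
q(e)=\tfrac12q(b_a+e-z_*)+\tfrac12q(b_a-e-z_*)-q(b_a-z_*)\geq-8\lambda.
\end{equation}
Let $S$ be the union of the cells of $\pi_a$-measure at least $\eta/N$. Then $\pi_a(S)\geq1-\eta$. For $s\in S$, let $\bar z_s$ be the $\pi_a$-average of the points $z_t$ over the cell of $s$. We have $|\bar z_s-z_s|\leq\eta$. Given $s,t,u\in S$ and $\alpha_1^2+\alpha_2^2=1$, put
$$e=\alpha_1(z_s-z_t)+\alpha_2(z_t-z_u),\qquad\bar e=\alpha_1(\bar z_s-\bar z_t)+\alpha_2(\bar z_t-\bar z_u).$$
The point $b_a$ is a convex combination of the cell averages in which each cell contained in $S$ has weight at least $\eta/N$. The vector $\bar e$ is a linear combination of the averages of such cells, with coefficients that sum to zero and have absolute value at most $3$. Thus $b_a\pm\frac{\eta}{3N}\bar e\in K$, and \eqref{eq:chords} yields
$$q(\bar e)\geq-72\lambda N^2/\eta^2=-\eta.$$
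Since $|e-\bar e|\leq3\eta$ and $|e+\bar e|\leq6$, it follows that $q(e)\geq-19\eta$. By Lemma \ref{lem:triangle}, inequality \eqref{eq:almost-metric} holds on $S$ with $\kappa=9\sqrt\eta$. The bound on $\Psi(a)$ now follows from Lemma \ref{lem:key}.
\end{proof}

Averaging over the minimum points turns this into a statement about all of $K$.

\begin{lemma}\label{lem:nu}
We have $\nu\leq C\eta^{1/12}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:center}(2), we can write $z_*=\sum_i\Lambda_iz^i$ as a convex combination of points $z^i\in K$ with $q(z^i-z_*)=-\nu$. For each $z^i$, choose $a_i$ according to Lemma \ref{lem:barycenter}. From \eqref{eq:variance} and Lemma \ref{lem:contact} we get
$$\sum_t\pi_{a_i}(t)\,q(z_t-z_*)=q(b_{a_i}-z_*)+\tfrac12\Psi(a_i)\leq-\nu+8\lambda+C\eta^{1/12}.$$
The same upper bound then holds for the mixture $\pi=\sum_i\Lambda_i\pi_{a_i}$. Its barycenter $b$ satisfies $|b-z_*|\leq2\lambda$. Using \eqref{eq:variance} again, together with $q(z_s-z_t)\geq0$, we find
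$$\sum_t\pi(t)\,q(z_t-z_*)\geq q(b-z_*)\geq-4\lambda^2.$$
Since $\lambda\leq\eta$, the two estimates imply the lemma.
\end{proof}

Consequently, Lemma \ref{lem:key} is available for every tilt with $|a|\leq2/\lambda$. This lets us pass from averages of $\rho$ to individual pairs.

\begin{lemma}\label{lem:final}
For all $u,v\in T$ we have $\rho(u,v)^8\leq C\eta^{1/144}$.
\end{lemma}

\begin{proof}
Set $\omega=8\nu+\eta$, so that $\omega\leq C\eta^{1/12}$. If $e_1,e_2\in K-K$ and $\alpha_1^2+\alpha_2^2=1$, then $\alpha_1e_1+\alpha_2e_2\in\sqrt2\,(K-K)$. Hence $q(\alpha_1e_1+\alpha_2e_2)\geq-\omega$ by Lemma \ref{lem:center}(3). According to Lemma \ref{lem:triangle}, inequality \eqref{eq:almost-metric} holds on $S=T$ with $\kappa=2\sqrt\omega\geq\eta$. Lemma \ref{lem:key} therefore gives
\begin{equation}\label{eq:all-tilts}
\Psi(a)\leq C\eta^{1/144}\qquad\text{whenever }|a|\leq2/\lambda.
\end{equation}

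Put $\zeta=\rho(u,v)^2$. We may assume that $\zeta\geq8\lambda$, since the assertion is trivial otherwise. Let
$$e=(x_u-x_v,\,y_v-y_u),\qquad\ell_t=\ip{e}{z_t}=q(z_u-z_v,z_t).$$
Then $|e|\leq2$ and $\ell_u-\ell_v=\zeta$. For $e_1=z_u-z_v$ and $e_2=z_s-z_t$, the form $q(\alpha_1e_1+\alpha_2e_2)+\omega(\alpha_1^2+\alpha_2^2)$ is positive semidefinite, and thus
\begin{equation}\label{eq:ell}
(\ell_s-\ell_t)^2\leq(\zeta+\omega)\big(\rho(s,t)^2+\omega\big)
\end{equation}
for all $s,t\in T$.

Consider $f(r)=F(re)$ and put $R=8/\zeta$. By \eqref{eq:F-bounds},
$$f(R)+f(-R)-2f(0)\geq R(\ell_u-\ell_v)-4=4.$$
Hence $f''(r)\geq4/R^2=\zeta^2/16$ for some $r$ with $|r|\leq R$. The tilt $a=re$ satisfies $|a|\leq16/\zeta\leq2/\lambda$. Let $\tau$ be the maximizer of $m_t+\ip{a+G_{1/3}}{z_t}$. Differentiating the density in
$$f'(r)=\int_{\R^{2n}}\ip{\nabla h(z)}{e}\,\gamma_{1/3}(z-re)\,dz,$$
we obtain $f''(r)=\E[\ell_\tau W]$, where $W=\ip{\Sigma_{1/3}^{-1}e}{G_{1/3}}$. The variable $W$ is centered and has variance at most $3|e|^2\leq12$. By the Cauchy--Schwarz inequality and \eqref{eq:ell},
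$$\frac{\zeta^4}{256}\leq12\Var\ell_\tau=6\sum_{s,t}\pi_a(s)\pi_a(t)(\ell_s-\ell_t)^2\leq6(2+\omega)\big(\Psi(a)+\omega\big).$$
Together with \eqref{eq:all-tilts}, this proves the lemma.
\end{proof}

It remains to deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\epsilon\in(0,1]$ and set $\eta=c\,\epsilon^{1152}$, where the absolute constant $c\leq1$ is so small that the bound in Lemma \ref{lem:final} is less than $\epsilon^8$. With this choice, the right-hand side of \eqref{eq:small-deficit} is at least
$$\delta_\epsilon:=\exp\big(-\exp(C\epsilon^{-C})\big)$$
for a suitable absolute constant $C$. Note that $d_X-d_Y\leq\rho$. We have therefore shown the following: if $T$ is finite, $w(X)\leq1$ and $d_X(s,t)-d_Y(s,t)\geq\epsilon$ for some $s,t$, then $\E\max X-\E\max Y\geq\delta_\epsilon$.

Now let $T$ be arbitrary. Both expected suprema are finite, since $w(X)<\infty$. If $w(X)=0$, then $d_X=d_Y=0$ and \eqref{eq:main} reduces to Theorem \ref{thm:SF}. Otherwise we rescale so that $w(X)=1$. Suppose that $d_X(s,t)-d_Y(s,t)\geq\epsilon$. For every finite $S\subset T$ containing $s$ and $t$, the finite case gives
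$$\E\sup X\geq\E\max_SX\geq\E\max_SY+\delta_\epsilon.$$
Taking the supremum over $S$ proves \eqref{eq:main}. In particular, $\E\sup X=\E\sup Y$ implies $d_X=d_Y$. The converse follows by applying Theorem \ref{thm:SF} in both directions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geom}]
Let $X_t=\ip{g}{t}$ and $Y_t=\ip{g}{f(t)}$ for $t\in A$. Write $h_A$ for the support function of $A$ and $\bar h_A$ for its average over the unit sphere. The mean width of the convex hull of $A$ is $2\bar h_A$, and $\E\sup X=\bar h_A\,\E|g|$. The same holds for $f(A)$ and $Y$, so (1) follows from Theorem \ref{thm:main}.

In the situation of (2) we have $\epsilon\sqrt{2/\pi}\leq w(X)\leq\sqrt n$. By \eqref{eq:main}, the difference $\bar h_A-\bar h_{f(A)}$ is bounded below by a positive number that depends only on $n$ and $\epsilon$. After translations, both $A$ and $f(A)$ lie in $B(0,1)$. For $t\in B(0,1)$ and $r\geq2$, the radial function of $B(t,r)$ at a unit vector $u$ is
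$$\ip{u}{t}+\sqrt{r^2-|t|^2+\ip{u}{t}^2},$$
which differs from $r+\ip{u}{t}$ by at most $1/r$. Hence, up to the same error, the union and the intersection of the balls $B(t,r)$, $t\in A$, have radial functions $r+h_A(u)$ and $r-h_A(-u)$. In polar coordinates their volumes are
$$\Vol B(0,1)\,\big(r^n\pm n\,\bar h_A\,r^{n-1}\big)+O(r^{n-2}),$$
respectively, where the implicit constant depends only on $n$. Comparing with the corresponding expansions for $f(A)$ gives (2).
\end{proof}

\end{document}
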